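\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ddist}{\delta^{(\mathrm{dist})}}
\newcommand{\dintra}{\delta^{(\mathrm{intra})}}

\begin{document}

\title{Fundamental Limits of Cache-Aided Interference Management with Coding Across Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Content delivery is studied for a Gaussian interference network with $M$ cache-aided transmitters, $K$ receivers, and a library of $N\geq K$ files. Each cache is filled before the demands and the channel are known, and may hold an arbitrary function of the library. It is shown that, for all $M,K\geq2$ and every $N$, coding across files strictly reduces the worst-case normalized delivery time at the smallest feasible cache size. The optimal value at this cache size is found to be $1+\frac{(K-1)(N-1)}{2N}$ for $M=2$. When the receivers request distinct files, it is found to be $1+\frac{(K-1)(N-M)^+}{M(N-1)}$ for every $M$. For $M=K$, the full $K$ degrees of freedom are shown to be achievable if and only if each cache holds at least $N-1+\frac1K$ files, or $N-K+1$ files when the demands are distinct. This answers a question of Sengupta, Tandon and Simeone for square networks without fronthaul. Finally, the entire tradeoff between storage and latency is characterized for $M=K=2$ and every library size. The converse results hold for arbitrary codes.
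\end{abstract}

\section{Introduction}
A cache at a base station does more than relieve the backhaul. What it stores determines how the base station can cooperate with its neighbors, and hence how much interference can be removed. Maddah-Ali and Niesen~\cite{MN} posed the problem of finding the best tradeoff between cache size and Degrees of Freedom (DoF) when each transmitter may store any function of a library of files.

Exact results for this problem have mostly been obtained under the restriction that each file is encoded separately, which is known as \emph{intra-file} placement. Sengupta, Tandon and Simeone~\cite{STS} showed under this restriction that, if the $M$ caches are just large enough to hold the library together, then it is optimal to split each file evenly and operate the network as an X channel. They also showed that a square network reaches full DoF only if every transmitter stores everything. For \emph{inter-file} placement, they obtained a weaker lower bound on the delivery time, and left its achievability as an open problem~\cite[Eq.~(61)]{STS}.

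In this work, we determine whether coding across files helps, and by how much. A gain is not obvious. A transmitter that stores mixtures of files cannot isolate the requested ones, and the mixtures cannot be matched to a channel that is not yet known. Nevertheless, we show that both conclusions above fail, for every network size and every finite library, once coding across files is allowed. We also find that the largest gains occur when the receivers request different files, and that repeated requests limit the gain in the worst case.

\subsection{Motivating Example}
Let $M=K=N=2$, and let each cache hold the equivalent of one file. We will show that a constant Gaussian channel can emulate a linear channel over a large finite field, whose matrix we may choose in each time slot, provided that the chosen matrix is uniformly distributed. We describe the example in this finite field model.

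Draw two random rows $g_1,g_2$. Given one symbol $w_j$ of each file, solve $w_j=g_j\cdot V$ for $V=(V_1,V_2)$, and store $V_m$ at transmitter $m$. If the receivers request different files, the transmitters send $V$ in a slot where the receiver of file $j$ has the channel row $g_j$. One slot then delivers one symbol to each receiver.

If both receivers request the same file, the required matrix has two equal rows and is not available. Take instead two independent blocks $V,\tilde V$, in which the requested symbols are $g\cdot V$ and $\tilde g\cdot\tilde V$, and use the following three slots, where $h,\tilde h$ are new random rows.
\[
\begin{array}{c|ccc}
\text{Transmitted vector} & V & \tilde V & V+\tilde V\\ \hline
\text{Row of receiver 1} & g & \tilde h & g\\
\text{Row of receiver 2} & h & \tilde g & \tilde g
\end{array}
\]
Receiver 1 obtains $g\cdot V$ and all of $\tilde V$, and receiver 2 obtains $\tilde g\cdot\tilde V$ and all of $V$.

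The coded placement thus needs $1$ slot per symbol for different requests and $\frac32$ for equal requests. Splitting the files without coding needs $\frac32$ and $1$, respectively. Applying each placement to half of every file gives $\frac54$ for all demands. We will show that this is optimal. The best intra-file placement needs $\frac32$.

\subsection{Document Organization}
Section~\ref{sec:model} contains the system model and the reduction to finite field schemes. Section~\ref{sec:min} treats the smallest feasible cache size, and develops the converse bounds. Section~\ref{sec:free} finds the cache size needed for interference-free delivery, and the complete tradeoff for the $2\times2$ network. We conclude in Section~\ref{sec:conclusion}.

\subsection{Related Work}
The closest works are~\cite{MN} and~\cite{STS}, whose results we recall in Section~\ref{sec:ndt}. Networks with caches at both ends are characterized to within constant factors in~\cite{NMA}, for one-shot linear schemes, and in~\cite{HND}. Such approximations do not decide whether coding across files helps at the transmitters. For caches at the receivers of a broadcast link, it is known to help (see, e.g.,~\cite{TC}).

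Our reduction to a finite field builds on real interference alignment~\cite{MGMK}, in the form used by Niesen and Whiting~\cite{NW} to decode integer combinations at full DoF. Shomorony and Avestimehr~\cite{SA} treat aligned signals as polynomials in the channel gains and substitute other values for these gains. Hong and Caire~\cite{HC} precode a downlink over a finite field, but their precoder knows the channel and the demands. Selecting slots by their channel matrices, and combining two slots to obtain a prescribed matrix, are ideas from ergodic interference alignment~\cite{NGJV}. The grid that indexes our slots resembles the indexing in the array codes of~\cite{YB}.

The converse reconstructs transmit signals from a subset of the received signals, as in~\cite[Lemma 4]{EAV} and~\cite{STS}. The additional ingredient is an inequality for repeated requests, which we combine with the one for distinct requests.

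\section{System Model and Notation}\label{sec:model}
There are $M\geq2$ transmitters, $K\geq2$ receivers, and $N\geq K$ files. We write $[n]=\{1,\ldots,n\}$ and $(x)^+=\max\{x,0\}$. A set used as a subscript denotes the corresponding collection of variables. Logarithms are binary.

\subsection{Channel Model}
All nodes have one antenna. Receiver $k$ observes
\begin{equation}
Y_k(t)=\sum_{m=1}^{M}H_{k,m}X_m(t)+Z_k(t),\qquad t\in[T],
\end{equation}
where the noise variables are independent and $\mathcal{CN}(0,1)$, and each transmitter has average power at most $P$. The matrix $\mathbf H\in\mathbb C^{K\times M}$ is constant, and is known to all nodes during delivery. From now on, $X_m$ and $Y_k$ denote sequences of length $T$.

\subsection{Cache Placement and Delivery}
The library $W=(W_1,\ldots,W_N)$ consists of independent uniform files of $B$ bits. Transmitter $m$ stores a function $C_m$ of $W$ that takes at most $2^{\mu NB}$ values, and that depends on neither the demands nor $\mathbf H$. The caches must determine the library, so we take $\mu\geq\frac1M$. We write $C_{-m}$ for the collection of all caches other than $C_m$.

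Receiver $k$ then requests file $d_k$, and the demand $d=(d_1,\ldots,d_K)$ is revealed to all nodes. Transmitter $m$ computes $X_m$ from $(C_m,d,\mathbf H)$, and receiver $k$ decodes $W_{d_k}$. We let $D$ be the set of requested files, and $D(\mathcal A)$ the set of files requested by the receivers in $\mathcal A$. The demand is \emph{distinct} if $|D|=K$.

\subsection{Normalized Delivery Time}\label{sec:ndt}
A Normalized Delivery Time (NDT) $\delta$ is achievable if there is a family of codes, indexed by $P$ and $B$, with
\[
\limsup_{P\to\infty}\ \limsup_{B\to\infty}\ \frac{T\log P}{B}\leq\delta,
\]
such that for almost every $\mathbf H$ and all sufficiently large $P$, the probability of error vanishes as $B\to\infty$ for every demand. We denote the infimum of the achievable values by $\delta(\mu)$. The corresponding sum DoF is $K/\delta(\mu)$. We write $\ddist(\mu)$ when only distinct demands must be served. Both functions are at least $1$, nonincreasing, and convex by memory sharing.

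Let $\dintra(\mu)$ be the optimal NDT when each cache stores a separate function of each file, of entropy at most $\mu B$. Without fronthaul,~\cite[Proposition 1]{STS} states that
\begin{equation}\label{eq:intra}
\ell\,\dintra(\mu)\geq K-(M-\ell)(K-\ell)\mu,\qquad 1\leq\ell\leq\min\{M,K\}.
\end{equation}
Together with the X channel scheme, this gives $\dintra(\frac1M)=\frac{M+K-1}{M}$. For $M=K$, it gives $\dintra(\mu)>1$ whenever $\mu<1$. For arbitrary placement, the bound whose achievability is left open in~\cite{STS} reads
\begin{equation}\label{eq:sts}
\delta(\mu)\geq\max\left\{1,\ \max_{1\leq\ell\leq\min\{M,K\}}\frac{K-(M-\ell)N\mu}{\ell}\right\}.
\end{equation}

\subsection{Finite Field Schemes}
Let $\F$ be the field with a prime number $p$ of elements. In a \emph{slot} with matrix $G\in\F^{K\times M}$, transmitter $m$ sends a symbol $x_m\in\F$, and receiver $k$ observes $(Gx)_k$.

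\begin{defn}\label{def:scheme}
A {\bf finite field scheme} has parameters $a$, $b$ and $n(d)$ that do not depend on $p$, with $Mb\geq Na$. For each large $p$, it uses a seed that is uniform on a finite set and known to all nodes. Given the seed, a library with $a$ symbols per file is mapped to caches of $b$ symbols each. Demand $d$ is served in $n(d)$ slots, whose matrices are determined by $d$ and the seed. We require the following as $p\to\infty$.
\begin{enumerate}
\item The distribution of the matrix of each slot is within $o(1)$ of the uniform distribution, in total variation.
\item For all but an $o(1)$ fraction of the seeds, every receiver decodes correctly for every library and every demand under consideration.
\end{enumerate}
The {\bf cache size} of the scheme is $\mu=\frac{b}{Na}$, and the {\bf cost} of demand $d$ is $n(d)/a$.
\end{defn}

The matrices of different slots may depend on each other, and on the placement, in any way. We call a row or a matrix \emph{fresh} if it is a uniform component of the seed that is independent of all other components. Two schemes with the same cache size can be applied to rational fractions $\theta$ and $1-\theta$ of every file. The cost of each demand is then the corresponding convex combination.

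\begin{lem}\label{lem:emulate}
If a finite field scheme with cache size $\mu$ serves every demand at cost at most $\delta$, then $\delta(\mu)\leq\delta$. The same holds for distinct demands and $\ddist(\mu)$.
\end{lem}
\begin{proof}
A \emph{sweep} consists of $p^{KM}$ slots, one for each matrix in $\F^{K\times M}$. We first implement sweeps on the Gaussian channel, and then fit the scheme into sweeps.

We use the following result of Kleinbock~\cite[Theorem 1.1]{Kl}. Suppose that $f_1,\ldots,f_n$ are holomorphic on a domain, and that $1,f_1,\ldots,f_n$ are linearly independent over $\mathbb R$. Then, for almost every $z$ and every $v>\frac{n-1}{2}$, the inequality $|q_0+\sum_{i\geq1}q_if_i(z)|\leq(\max_{i\geq1}|q_i|)^{-v}$ has finitely many integer solutions with $(q_1,\ldots,q_n)\neq0$. Apply this to the $\nu=(p+1)^{KM}$ monomials of degree at most $p$ in each of the variables $z_{k,m}$. For almost every $\mathbf H$, there is then a constant $\gamma>0$ such that
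\begin{equation}\label{eq:dioph}
|f(\mathbf H)|\geq\gamma\,Q^{-\nu/2}
\end{equation}
for every nonzero integer combination $f$ of these monomials with coefficients in $[-Q,Q]$. One null set can be excluded for all $p$ simultaneously.

The inputs of transmitter $m$ during a sweep form a function $\F^{K\times M}\to\F$. This function is a polynomial $f_m(z)$ of degree less than $p$ in each variable. The outputs of receiver $k$ are the values of the polynomial $\sum_mz_{k,m}f_m(z)$.

To implement $r$ sweeps in one channel use, lift their polynomials $f_m^{(0)},\ldots,f_m^{(r-1)}$ to have coefficients in $\{0,\ldots,p-1\}$, and put
\[
F_m=\sum_{i=0}^{r-1}(Mp)^if_m^{(i)},\qquad Q=(Mp)^r.
\]
Transmitter $m$ sends $\gamma'\sqrt P\,Q^{-1}F_m(\mathbf H)$. This meets the power constraint for a suitable $\gamma'=\gamma'(p,\mathbf H)>0$. Receiver $k$ observes a scaled noisy value of $\sum_mz_{k,m}F_m$ at $\mathbf H$. No carries occur in base $Mp$ when this sum is formed. Hence its coefficients lie in $[0,Q)$, and their digits, reduced modulo $p$, give the outputs of all $r$ sweeps.

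Let $r$ be the largest integer with $Q^{\nu+3}\leq P$. By~\eqref{eq:dioph}, different polynomials give noiseless observations at distance at least $\gamma\gamma'\sqrt Q$, which grows without bound with $P$. A detection error requires the noise to reach half this distance, and these noise events are independent across time. To correct the errors, all transmitters encode the successive inputs in each position $(i,G)$ with a common linear code over $\F$, of rate $1-\epsilon$ and positive relative distance. By linearity, the successive outputs form the codeword of the desired outputs. For large $P$, they are therefore recovered with vanishing probability of error. The number of reliable slots per channel use, divided by $\log P/\log p$, tends to
\begin{equation}\label{eq:efficiency}
(1-\epsilon)\,\frac{p^{KM}\log p}{(\nu+3)\log(Mp)}
\end{equation}
as $P\to\infty$. This is arbitrarily close to $1$ for large $p$ and small $\epsilon$.

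Now run $R$ copies of the finite field scheme on disjoint parts of the files, using every seed equally often. Demand $d$ requires $Rn(d)$ slots, and the empirical distribution of their matrices is within $o(1)$ of uniform. Hence $\lceil Rn(d)/p^{KM}\rceil$ sweeps supply all but an $o(1)$ fraction of them. Each remaining slot is replaced by $M$ slots whose matrices have no zero entry. In these, the transmitters broadcast their inputs one at a time, and each receiver computes its own output. Copies whose seeds violate the second condition of Definition~\ref{def:scheme} are stored without coding, which is possible because $Mb\geq Na$, and their requested symbols are broadcast in the same way. A $1-o(1)$ fraction of all matrices have no zero entry, so for large $R$ the sweeps contain $(1+o(1))Rn(d)$ slots in total. Each file carries $aR\log p$ bits, and the claimed NDT follows from~\eqref{eq:efficiency}. The placement does not depend on $\mathbf H$.

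It remains to account for binary files. Take the largest admissible $R$ with $p^{aR}\leq2^{B-\sqrt B}$, and the largest integer $L$ with $p^{aR}L^M\leq2^B$. All but a vanishing fraction of the values of a file can be labelled by $\F^{aR}\times[L]^M$. Each transmitter stores one of the last $M$ components of every file, and the requested components are broadcast in $o(B)$ channel uses. Since $\mu\geq\frac1M$, a cache takes at most $p^{bR}L^N\leq2^{\mu NB}$ values.
\end{proof}

\section{Minimum Cache Size}\label{sec:min}
We begin with $\mu=\frac1M$, where the caches have no redundancy. We describe one uncoded and one coded placement, and then derive lower bounds that show when these are optimal.

Both placements use the grid $\Omega=[M-1]^N$. A \emph{$j$-line} is a set of $M-1$ points of $\Omega$ that agree outside coordinate $j$. For each $j$, there are $q=(M-1)^{N-1}$ such lines, and we write $\lambda_j(c)$ for the one through $c$. A vector in $\F^M$ is stored, or sent, by having transmitter $m$ store, or send, its $m$th coordinate.

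The first lemma gives the known X channel cost~\cite{CJ,MGMK}, in a form that accounts for repeated requests. We include the proof because the coded scheme uses the same slots.

\begin{lem}\label{lem:uncoded}
There is a finite field scheme with $\mu=\frac1M$ in which each demand has cost $1+\frac{|D|-1}{M}$.
\end{lem}
\begin{proof}
File $j$ consists of one vector $A_j(\lambda)\in\F^M$ for each $j$-line $\lambda$, so $a=Mq$. All these vectors are stored. Draw fresh rows $g_k(0),\ldots,g_k(M-1)$ for each receiver $k$, and use two kinds of slots.
\begin{itemize}
\item For each $c\in\Omega$, a \emph{main slot} sends $\sum_{j\in D}A_j(\lambda_j(c))$. Receiver $k$ has the row $g_k(c_{d_k})$.
\item For each $j\in D$ and each $j$-line $\lambda$, a \emph{reference slot} sends $A_j(\lambda)$. Receiver $k$ has the row $g_k(0)$ if $d_k=j$. Otherwise it has the row $g_k(c_{d_k})$, which is the same for all $c\in\lambda$.
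\end{itemize}
Every matrix is uniform. The reference slots let receiver $k$ subtract all terms with $j\neq d_k$ from the main slots. It then knows $g_k(x)\cdot A_{d_k}(\lambda)$ for all $\lambda$ and all $x\in\{0,\ldots,M-1\}$. These $M$ rows are linearly independent with probability $1-o(1)$. The number of slots is $(M-1+|D|)q$.
\end{proof}

In the coded placement, we superimpose a further vector on each main slot, and use it to carry $M$ of the files without any reference slots. This vector also reaches the receivers of the other files. We do not cancel it there. Instead, we choose the cache contents so that what these receivers observe is exactly what they requested. Define
\begin{equation}
s=\frac{(N-M)^+}{M(N-1)},
\end{equation}
and note that $s<\frac1M$.

\begin{lem}\label{lem:coded}
There is a finite field scheme with $\mu=\frac1M$ in which each distinct demand has cost $1+(K-1)s$, and each other demand has cost $2\left(1+(|D|-1)s\right)$.
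\end{lem}
\begin{proof}
Assume first that $N\geq M$. We describe one \emph{block}, associated with a set $S$ of $M$ files. Draw fresh rows $g_j(0),\ldots,g_j(M-1)$ for each file $j$. The caches store a vector $V(c)\in\F^M$ for each $c\in\Omega$, and a vector $A_j(\lambda)\in\F^M$ for each $j\notin S$ and each $j$-line $\lambda$. Put $A_j(\lambda)=0$ for $j\in S$. The stored vectors are chosen so that the symbols of file $j$ in this block equal
\begin{align}
&g_j(c_j)\cdot\bigl(V(c)+A_j(\lambda_j(c))\bigr), && c\in\Omega,\label{eq:symmain}\\
&g_j(0)\cdot A_j(\lambda), && \lambda\text{ a $j$-line, if } j\notin S.\label{eq:symref}
\end{align}
This linear system has $M(N-1)q$ equations and the same number of unknowns. With probability $1-o(1)$, any $M$ of the rows are linearly independent. In that case, the files in $S$ determine every $V(c)$, and the $M$ symbols of file $j\notin S$ associated with $\lambda$ then determine $A_j(\lambda)$. The system is therefore invertible, and the placement is well defined.

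We use the slots of Lemma~\ref{lem:uncoded}, with three changes. Receiver $k$ takes its rows from $g_{d_k}(\cdot)$. The main slot $c$ sends $V(c)+\sum_{j\in D}A_j(\lambda_j(c))$. Reference slots are used only for $j\in D\setminus S$. After the same subtraction as before, each receiver holds the symbols~\eqref{eq:symmain} and~\eqref{eq:symref} of its file. The block takes $(M-1+|D\setminus S|)q$ slots.

Take $N$ blocks, with $S=\{i,\ldots,i+M-1\}$ modulo $N$ for $i\in[N]$. Each file lies outside $S$ in $N-M$ of them. Hence $a=M(N-1)q$ and $b=N(N-1)q$, so that $\mu=\frac1M$. The number of slots per file symbol is
\[
\frac{N(M-1)+|D|(N-M)}{M(N-1)}=1+(|D|-1)s.
\]
For a distinct demand, the rows of each slot are independent, so its matrix is uniform. For any other demand, replace a slot with matrix $G$ by two slots with the same input and with matrices $G'$ and $G+G'$, where $G'$ is fresh. Both matrices are uniform, and the receivers subtract the two outputs.

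If $N<M$, apply the construction for $N$ transmitters once to each set of $N$ transmitters. The others are silent and are given fresh columns. Again $\mu=\frac1M$, and the costs are as stated with $s=0$.
\end{proof}

With two transmitters, repeated requests can be served much more efficiently.

\begin{lem}\label{lem:two}
For $M=2$, there is a finite field scheme with $\mu=\frac12$ in which each demand has cost at most
\begin{equation}\label{eq:twocost}
1+(|D|-1)s+\frac{K-|D|}{2}.
\end{equation}
\end{lem}
\begin{proof}
Use the placement of Lemma~\ref{lem:coded} with a pair of independent blocks for each of the $N$ choices of $S$, so that $a=4(N-1)$. The grid is now a single point. A block has one main slot, and stores the vectors $V$ and $A_j$, $j\notin S$.

For each requested file, call one of its receivers \emph{primary}. The other $K-|D|$ receivers are \emph{secondary}. Primary receivers are served as in Lemma~\ref{lem:coded}, which accounts for the first two terms of~\eqref{eq:twocost}. In each block, each secondary receiver is given a fresh row $h$, which it keeps in all these slots. Their matrices are thus uniform, and the secondary receiver learns $h\cdot V$ and $h\cdot A_j$ for all $j\in D\setminus S$. We now add slots to complete its file.

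\textit{Case 1}: The secondary receiver requests $j\notin S$. Write $g=(g_1,g_2)$ for the row $g_j(1)$. It suffices to deliver $g\cdot V$ and $A_j=(A_{j,1},A_{j,2})$. Define a vector $E$ and a row $h'$ by
\[
E_1=\left(\frac{g_1}{h_1}-1\right)V_1+A_{j,1},\qquad
E_2=\left(\frac{g_2}{h_2}-1\right)V_2,\qquad
\frac1{h'_m}=\frac1{h_m}-\frac1{g_m}.
\]
These are well defined with probability $1-o(1)$, and transmitter $m$ can compute $E_m$. Add $E$ to the signal of the main slot, and send $E$ alone in one new slot. In the new slot, this receiver has the row $h'$. Every other receiver has its row from the main slot, and can therefore remove $E$. Given the other rows, $h'$ is an injective function of $h$ on all but an $o(1)$ fraction of its values, so the new matrix is within $o(1)$ of uniform.

After removing the vectors added for other receivers, this receiver knows
\[
h\cdot(V+E)=g\cdot V+h_1A_{j,1},\qquad h'\cdot E=g\cdot V+h'_1A_{j,1},\qquad h\cdot A_j.
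\]
Since $h_1\neq h'_1$ and $h_2\neq0$, it recovers $g\cdot V$ and $A_j$. This takes two extra slots for the pair of blocks.

\textit{Case 2}: The secondary receiver requests $j\in S$. If there are at least two secondary receivers with requests in $S$, send $V$ once more in each of the two blocks, with a fresh matrix. Each of these receivers then has two independent combinations of $V$, and recovers it.

If there is exactly one, let it exchange roles with the primary receiver of file $j$ in the second block. Let $V,\tilde V$ be the vectors of the two blocks, and let $g,\tilde g$ be their rows $g_j(1)$. The primary receiver knows $g\cdot V$ and a fresh combination of $\tilde V$. The secondary receiver knows $\tilde g\cdot\tilde V$ and a fresh combination of $V$. Send $V+\tilde V$ in one slot, giving these receivers the rows $g$ and $\tilde g$, respectively, and giving fresh rows to all others. This matrix is uniform. The primary receiver recovers $\tilde V$, and the secondary receiver recovers $V$. Thus Case 2 takes at most one extra slot per secondary receiver for the pair of blocks.

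Each file lies in $S$ for two of the $N$ pairs. A secondary receiver therefore adds at most $2(N-2)+2=a/2$ slots.
\end{proof}

We turn to the converse, which holds for every $\mu$. Fix $\mathbf H$ such that all its square submatrices are nonsingular, and consider any reliable family of codes with finite NDT. Put
\[
\Delta=T\log P-B.
\]
We write $x\lesssim y$ if $x\leq y+O(T)+o(B)$, where the constant in $O(T)$ does not depend on $P$. Both error terms disappear when we divide by $B$, let $B\to\infty$, and then let $P\to\infty$.

\begin{lem}\label{lem:entropy}
Fix a demand that the codes serve, a set $\mathcal A$ of $\ell$ receivers, and a set $\mathcal T$ of $\ell$ transmitters. Then
\begin{align}
H\left(W_D\mid W_{D(\mathcal A)},C_{\mathcal T^c}\right)&\lesssim\ell\Delta,\label{eq:first}\\
\sum_{m\in\mathcal T}H(W_D\mid C_{-m})&\lesssim|D(\mathcal A)|\,B+\ell\Delta.\label{eq:second}
\end{align}
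If $M=K$ and all receivers request file $i$, then also
\begin{equation}\label{eq:third}
B\lesssim\sum_{m=1}^{K}I(W_i;C_m)+K^2\Delta.
\end{equation}
\end{lem}
\begin{proof}
By an \emph{observation} we mean a collection of sequences of length $T$, each a function of $W$ plus its own independent $\mathcal{CN}(0,1)$ noise. Examples are $Y_{\mathcal A}$ and the noisy inputs $\tilde X_m=X_m+\tilde Z_m$. Let $O$ be an observation with noise $Z$, and let $U$ be a function of $W$. Then $I(W;O\mid U)=h(O\mid U)-h(Z)$. This quantity is subadditive in $O$, and does not increase when further functions of $W$ are added to $U$.

Suppose that the noiseless part of another observation $O'$ equals a constant matrix $\Phi$ times the noiseless part of $O$, plus a function of $U$. Then
\begin{equation}\label{eq:compare}
I(W;O'\mid U)\lesssim I(W;O\mid U).
\end{equation}
Indeed, neither side changes if we take the noise $Z'$ of $O'$ to be independent of $Z$, and then $I(W;O'\mid O,U)\leq h(Z'-\Phi Z)-h(Z')=O(T)$.

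The power constraint and Fano's inequality give
$I(W;Y_k\mid W_{d_k})=I(W;Y_k)-I(W_{d_k};Y_k)\lesssim\Delta$. Hence
\begin{equation}\label{eq:interference}
I\left(W;Y_{\mathcal A}\mid W_{D(\mathcal A)}\right)\lesssim\ell\Delta.
\end{equation}
Fano's inequality also gives
\begin{equation}\label{eq:fano}
H(W_D\mid U)\lesssim I\left(W;Y_{[K]}\mid U\right).
\end{equation}
Given $C_{\mathcal T^c}$, the noiseless outputs in $\mathcal A$ linearly determine $X_{\mathcal T}$, and hence all noiseless outputs. Applying~\eqref{eq:fano}, \eqref{eq:compare} and~\eqref{eq:interference} with $U=(W_{D(\mathcal A)},C_{\mathcal T^c})$ proves~\eqref{eq:first}.

For~\eqref{eq:second}, we have
\begin{align*}
\sum_{m\in\mathcal T}H(W_D\mid C_{-m})
&\lesssim\sum_{m\in\mathcal T}I(W;\tilde X_m\mid C_{-m})\\
&\leq I(W;\tilde X_{\mathcal T}\mid C_{\mathcal T^c})\\
&\lesssim I(W;Y_{\mathcal A}\mid C_{\mathcal T^c})\\
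&\leq I(W;Y_{\mathcal A})\ \lesssim\ |D(\mathcal A)|\,B+\ell\Delta.
\end{align*}
The first line uses~\eqref{eq:fano} and~\eqref{eq:compare}, the third uses~\eqref{eq:compare}, and the last uses~\eqref{eq:interference}. For the second line, expand $h(\tilde X_{\mathcal T}\mid C_{\mathcal T^c})$ by the chain rule. The variables on which $\tilde X_m$ is conditioned are functions of $C_{-m}$ and of noise that is independent of $(W,\tilde X_m)$. Its term is therefore at least $h(\tilde X_m\mid C_{-m})$.

Finally, let $M=K$ and let all receivers request file $i$. By~\eqref{eq:fano}, \eqref{eq:compare} and subadditivity,
\[
B\lesssim\sum_mI(W;\tilde X_m)=\sum_m\left[I(W_i;\tilde X_m)+I(W;\tilde X_m\mid W_i)\right].
\]
The first term in each bracket is at most $I(W_i;C_m)$. The second satisfies $I(W;\tilde X_m\mid W_i)\lesssim I(W;Y_{[K]}\mid W_i)\lesssim K\Delta$. This proves~\eqref{eq:third}.
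\end{proof}

\begin{lem}\label{lem:lower}
For every $1\leq\ell\leq\min\{M,K\}$,
\begin{equation}\label{eq:lower}
\delta(\mu)\geq1+\frac{K-1}{N+\ell-2}\left(N-(M-1)\mu N-\frac1\ell\right).
\end{equation}
For $\ell=1$, the bound also holds for $\ddist(\mu)$.
\end{lem}
\begin{proof}
Let $\rho_i$ be the average of $H(W_{\mathcal I}\mid C_{-m})$ over all transmitters $m$ and all sets $\mathcal I$ of $i$ files. The cache constraint gives $\rho_N\geq(N-(M-1)\mu N)B$. By submodularity of entropy, $\rho_i$ is concave in $i$. With $\sigma=\frac{\rho_N-\rho_1}{N-1}$, we therefore have
\[
\rho_i\geq\rho_1+(i-1)\sigma=\rho_N-(N-i)\sigma,\qquad i\in[N].
\]
Apply~\eqref{eq:first} to one receiver and one transmitter, and average over transmitters and distinct demands. This gives
\begin{equation}\label{eq:avgone}
(K-1)\sigma\leq\rho_K-\rho_1\lesssim\Delta.
\end{equation}
Next, let $\ell$ receivers request one common file, and let the others request $K-\ell$ further distinct files. Apply~\eqref{eq:second} to these $\ell$ receivers, and average over such demands and over $\mathcal T$. This gives
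\begin{equation}\label{eq:avgtwo}
\rho_N-(N-K+\ell-1)\sigma\leq\rho_{K-\ell+1}\lesssim\frac B\ell+\Delta.
\end{equation}
Adding $\frac{N-K+\ell-1}{K-1}$ times~\eqref{eq:avgone} to~\eqref{eq:avgtwo} yields $\rho_N-\frac B\ell\lesssim\frac{N+\ell-2}{K-1}\Delta$, and~\eqref{eq:lower} follows. For $\ell=1$, only distinct demands were used.
\end{proof}

We can now state the results for the minimum cache size.

\begin{thm}\label{thm:distinct}
For all $M,K\geq2$ and $N\geq K$,
\begin{equation}
\ddist\left(\frac1M\right)=1+\frac{(K-1)(N-M)^+}{M(N-1)}.
\end{equation}
\end{thm}
\begin{proof}
Lemmas~\ref{lem:emulate} and~\ref{lem:coded} give achievability. The converse is Lemma~\ref{lem:lower} with $\ell=1$, together with $\ddist\geq1$.
\end{proof}

For $N\leq\max\{M,K\}$, this value is $\max\{1,K/M\}$. Caches with no redundancy then serve distinct demands as quickly as fully cooperating transmitters. As $N\to\infty$, the value approaches $\frac{M+K-1}{M}$. The next theorem shows that part of the gain survives when every demand must be served.

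\begin{thm}\label{thm:gain}
For all $M,K\geq2$ and $N\geq K$,
\begin{equation}\label{eq:gain}
\delta\left(\frac1M\right)\leq\frac{M+K-1}{M}-\frac{K-1}{M+K-1}\left(\frac1M-s\right)<\dintra\left(\frac1M\right).
\end{equation}
For $M=2$, the exact value is
\begin{equation}\label{eq:twoexact}
\delta\left(\frac12\right)=1+\frac{(K-1)(N-1)}{2N}.
\end{equation}
\end{thm}
\begin{proof}
Apply the coded placement to a fraction $\theta$ of each file, and the placement of Lemma~\ref{lem:uncoded} to the rest. Put $\bar s=\theta s+\frac{1-\theta}{M}$.

For~\eqref{eq:gain}, use Lemma~\ref{lem:coded} with $\theta=\frac1{M+K-1}$. A distinct demand has cost $1+(K-1)\bar s$, which is the stated bound. Any other demand has $|D|\leq K-1$, so its cost is at most
\[
1+(K-2)\bar s+\theta\left(1+(K-2)s\right).
\]
The last term is at most $\theta\,\frac{M+K-2}{M}=\frac{1-\theta}{M}\leq\bar s$. Hence no demand costs more than a distinct one, and Lemma~\ref{lem:emulate} applies. The strict inequality holds because $s<\frac1M$.

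For~\eqref{eq:twoexact}, use Lemma~\ref{lem:two} with $\theta=\frac{N-1}{N}$. Then $\bar s=\frac{N-1}{2N}=\frac\theta2$, and every demand has cost at most
\[
1+(|D|-1)\bar s+(K-|D|)\frac\theta2=1+(K-1)\bar s.
\]
Lemma~\ref{lem:lower} with $\ell=2$ gives the matching converse.
\end{proof}

Table~\ref{tab:values} lists some values. For $M=K=N=3$, Theorem~\ref{thm:gain} raises the sum DoF at $\mu=\frac13$ from the value $\frac95$ achieved in~\cite{MN} to at least $\frac{45}{23}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(M,K,N)$ & $\dintra(1/M)$ & $\delta(1/M)$ & $\ddist(1/M)$\\ \hline\hline
$(2,2,2)$ & $3/2$ & $5/4$ & $1$\\ \hline
$(2,3,3)$ & $2$ & $5/3$ & $3/2$\\ \hline
$(3,3,3)$ & $5/3$ & between $4/3$ and $23/15$ & $1$\\ \hline
$(3,3,6)$ & $5/3$ & between $3/2$ and $121/75$ & $7/5$\\ \hline
\end{tabular}
\caption{Normalized delivery times at the minimum cache size.}
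\label{tab:values}
\end{table}

\begin{remk}
For $M=K=N$, Lemma~\ref{lem:lower} with $\ell=\lceil\sqrt K\rceil$ gives $\delta(\frac1K)\geq2-\frac2{\sqrt K}$, whereas $\ddist(\frac1K)=1$. With inter-file placement, treating distinct demands as the worst case can therefore understate the delivery time by a factor approaching two.
\end{remk}

\section{Interference-Free Delivery}\label{sec:free}
We now let $M=K$, and ask how much storage is needed for an NDT of $1$. For every feasible $\mu$ we have $N\mu\geq1$, so the right hand side of~\eqref{eq:sts} equals $1$. Our question is therefore exactly whether~\eqref{eq:sts} is achievable. We give one scheme for distinct demands and one for all demands, and then show that neither can use smaller caches.

\begin{lem}\label{lem:freedistinct}
For $M=K$, there is a finite field scheme with $\mu N=N-K+1$ in which each distinct demand has cost $1$.
\end{lem}
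\begin{proof}
Let each file be one symbol, so that the library is a vector $w\in\F^N$. For each transmitter $m$, draw a fresh matrix $\Gamma_m\in\F^{N\times(K-1)}$. With probability $1-o(1)$, any $K-1$ of its rows are linearly independent. Transmitter $m$ stores $w$ modulo the column space of $\Gamma_m$, which takes $N-K+1$ symbols.

Given a distinct demand, put $w_d=(w_{d_1},\ldots,w_{d_K})$. Let $v_m\in\F^K$ be a uniformly chosen nonzero vector in the left kernel of the submatrix of $\Gamma_m$ with rows $d_1,\ldots,d_K$. Transmitter $m$ can compute $x_m=v_m\cdot w_d$. The distribution of that submatrix is invariant under invertible row operations, so $v_m$ is within $o(1)$ of uniform. The vectors $v_m$ are independent. The matrix with rows $v_1,\ldots,v_K$ is thus invertible with probability $1-o(1)$, and its inverse $G$ is within $o(1)$ of uniform. One slot with matrix $G$ delivers $Gx=w_d$.
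\end{proof}

\begin{lem}\label{lem:freeall}
For $M=K$, there is a finite field scheme with $\mu N=N-1+\frac1K$ in which every demand has cost $1$.
\end{lem}
\begin{proof}
Let each file have $K$ symbols. Fix $r\in[K]$, and let $w_j$ be the $r$th symbol of file $j$. Transmitter $r$ stores $w_1,\ldots,w_N$. Every other transmitter stores the $N-1$ differences $w_j-w_1$, $j\geq2$. Over all $r$, each cache holds $K(N-1)+1$ symbols, as required.

To deliver the $r$th symbols, use one slot with a fresh matrix $G$. With probability $1-o(1)$, it is invertible and has no zero entry. Send
\[
x=G^{-1}\bigl(G_{k,r}\,w_{d_k}\bigr)_{k\in[K]}
=w_1e_r+G^{-1}\bigl(G_{k,r}\,(w_{d_k}-w_1)\bigr)_{k\in[K]},
\]
where $e_r$ is the $r$th unit vector. The second expression shows that each transmitter can compute its input. The first shows that receiver $k$ observes $G_{k,r}w_{d_k}$.
\end{proof}

\begin{thm}\label{thm:free}
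Let $N\geq M=K\geq2$. Then
\begin{align}
\delta(\mu)=1&\iff\mu N\geq N-1+\frac1K,\label{eq:thrall}\\
\ddist(\mu)=1&\iff\mu N\geq N-K+1.\label{eq:thrdist}
\end{align}
In particular, the bound~\eqref{eq:sts} is tight if and only if $\mu N\geq N-1+\frac1K$.
\end{thm}
\begin{proof}
Sufficiency follows from Lemmas~\ref{lem:emulate},~\ref{lem:freedistinct} and~\ref{lem:freeall}. For necessity, we apply~\eqref{eq:first} with $\mathcal A=[K-1]$ and $\mathcal T^c=\{m\}$.

The distinct demands $(1,\ldots,K-1,j)$ give $H(W_j\mid W_{[K-1]},C_m)\lesssim(K-1)\Delta$ for $K\leq j\leq N$. Therefore
\begin{align*}
(N-K+1)B&\leq H(C_m)+\sum_{j=K}^{N}H(W_j\mid W_{[K-1]},C_m)\\
&\lesssim\mu NB+(N-K+1)(K-1)\Delta.
\end{align*}
If $\ddist(\mu)=1$, the limiting value of $\Delta/B$ can be made arbitrarily small. This proves~\eqref{eq:thrdist}.

The demands $(1,\ldots,1,j)$ give $H(W_j\mid W_1,C_m)\lesssim(K-1)\Delta$ for $2\leq j\leq N$. Therefore
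\[
(N-1)B\lesssim H(C_m\mid W_1)+(N-1)(K-1)\Delta.
\]
Average this over $m$, and add $\frac1K$ times~\eqref{eq:third} with $i=1$. Since $H(C_m\mid W_1)+I(W_1;C_m)=H(C_m)\leq\mu NB$, we obtain
\[
\left(N-1+\frac1K\right)B\lesssim\mu NB+\bigl((N-1)(K-1)+K\bigr)\Delta.
\]
This proves~\eqref{eq:thrall} in the same way.
\end{proof}

For two transmitters and two receivers, the points that we have found determine the whole tradeoff.

\begin{thm}\label{thm:twobytwo}
For $M=K=2$, every $N\geq2$, and $\frac12\leq\mu\leq1$,
\begin{equation}
\delta(\mu)=\max\left\{1,\ 2-\mu-\frac1{2N}\right\},\qquad
\ddist(\mu)=\max\left\{1,\ 2-\frac{\mu N}{N-1}\right\}.
\end{equation}
\end{thm}
\begin{proof}
The lower bounds follow from Lemma~\ref{lem:lower}, with $\ell=2$ and $\ell=1$, respectively. Theorems~\ref{thm:gain} and~\ref{thm:free} show that the first is attained at $\mu=\frac12$ and at $\mu=1-\frac1{2N}$. Theorems~\ref{thm:distinct} and~\ref{thm:free} show that the second is attained at $\mu=\frac12$ and at $\mu=1-\frac1N$. Convexity and monotonicity give all other points.
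\end{proof}

For this network, $\dintra(\mu)=2-\mu$~\cite{STS}. Coding across files is thus worth exactly half a file of storage at each transmitter, whatever the size of the library.

\begin{remk}
We have not determined $\delta(\frac1M)$ for $M\geq3$, where a gap remains between~\eqref{eq:lower} and~\eqref{eq:gain}. The complete tradeoff for networks larger than $2\times2$ also remains open, and we have not considered the fronthaul links allowed in~\cite{STS}.
\end{remk}

\section{Conclusion}\label{sec:conclusion}
We studied interference networks whose transmitters may cache arbitrary functions of a finite library. At the minimum cache size, coding across files was shown to outperform every intra-file placement for all numbers of transmitters, receivers and files. We found the optimal delivery time at this point for two transmitters, and for any number of transmitters when the demands are distinct. For square networks, we identified the exact storage needed for interference-free delivery, and for the $2\times2$ network we obtained the complete tradeoff. In these results, mixing files helps when requests differ and hurts when they coincide, and the optimal worst-case placement balances the two effects.

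\begin{thebibliography}{99}
\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019. arXiv:1510.06121.

\bibitem{STS} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Fog-aided wireless networks for content delivery: Fundamental latency trade-offs,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017. arXiv:1605.01690.

\bibitem{NMA} N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017. arXiv:1602.04207.

\bibitem{HND} J.~Hachem, U.~Niesen, and S.~Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. arXiv:1606.03175.

\bibitem{TC} C.~Tian and J.~Chen, ``Caching and delivery via interference elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

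\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:0908.2282.

\bibitem{NW} U.~Niesen and P.~Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:1101.2182.

\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{HC} S.-N. Hong and G.~Caire, ``Compute-and-forward strategies for cooperative distributed antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1210.0160.

\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:0901.4379.

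\bibitem{YB} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{EAV} A.~El~Gamal, V.~S. Annapureddy, and V.~V. Veeravalli, ``Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1211.2897.

\bibitem{Kl} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' in \emph{Algebraic Groups and Arithmetic}, Tata Institute of Fundamental Research, 2004. arXiv:math/0210369.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\end{thebibliography}

\end{document}
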